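\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Theorem}[Definition]{Theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\huge\bf Weierstra\ss\ semigroups and lattice paths near a convex arc\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
The numerical semigroups containing two relatively prime integers $p<q$ are described by lattice paths in a triangle with legs $q$ and $p$. We prove that, for large $p$, every path close to a given convex arc which avoids the hypotenuse defines a Weierstra\ss\ semigroup. Hence for fixed $\sigma>0$ almost all numerical semigroups generated by $p$, $q$ and integers greater than $\sigma pq$ are Weierstra\ss\ semigroups. We also show that the number of Weierstra\ss\ semigroups containing $p$ and $q$ is $\binom{p+q}{p}^{1-o(1)}$.
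\end{abstract}

\section*{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic $0$. If $P$ is a point of a smooth projective curve $\mathcal R$ of genus $g$ over $K$, the pole orders at $P$ of the regular functions on $\mathcal R\setminus\{P\}$ form a numerical semigroup $H(P)$ with $g$ gaps. Semigroups of this form are called \emph{Weierstra\ss\ semigroups}. The problem of recognizing them goes back to Hurwitz [Hu].

Buchweitz [B] found the first obstruction, and Eisenbud and Schreyer [ES] have recently shown that the least genus of a semigroup which does not occur is $13$. In the positive direction, all semigroups of small weight or small effective weight occur ([EH], [Pf]). Kaplan and Ye [KY] proved that the criteria of [B] and [EH] apply only to a vanishing proportion of the semigroups of a given large genus.

Knebl, Kunz and Waldi [KKW1] organize the problem by fixing two relatively prime elements $p<q$ instead of the genus. A pointed curve with $p,q\in H(P)$ has a plane model \emph{of type $p,q$},
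$$
 Y^p+cX^q+\sum_{ap+iq<pq}c_{ai}X^aY^i=0\qquad(c\ne0),
$$
and $H(P)$ is encoded by a lattice path in the triangle with corners $(0,0)$, $(q,0)$, $(0,p)$. They ask which paths arise in this way. By eliminating nodes they realize paths which run below the diagonal of the rectangle with sides $q/2$ and $p/2$. In the sequel [KKW2] they give an algebraic criterion for an individual semigroup to occur, and they treat the semigroups obtained from $\langle p,q\rangle$ by closing its greatest gaps; for $q=p+1$ see also Coppens and Kato [CK]. Semigroups containing $p$ and $q$ are counted, without regard to curves, in [KW2].

The purpose of this paper is to answer the question for almost all paths which stay away from the hypotenuse. Rescale the triangle so that its legs have length $1$, and fix a convex decreasing arc which joins the two legs without meeting the hypotenuse. Straight segments are allowed. Our main result is that \emph{for large $p$ all lattice paths in a fixed neighbourhood of the arc define Weierstra\ss\ semigroups} (Theorem \ref{main}). Nothing is assumed about the individual steps of the path or about the size of $q$. The theorem and its method have the following consequences.

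\begin{itemize}
\item Fix $\sigma\in(0,1)$. Among the numerical semigroups generated by $p$, $q$ and integers greater than $\sigma pq$, the proportion which are not Weierstra\ss\ semigroups is exponentially small in $p$ (Theorem \ref{triangle}). The same holds for the Kunz--Waldi semigroups (Corollary \ref{KW}).
\item The number of Weierstra\ss\ semigroups containing $p$ and $q$ is
$$
 \binom{p+q}{p}\exp\left(-O(p^{2/3}\log q)\right)
$$
(Theorem \ref{count}). For comparison, the whole rectangle used in [KKW1] contains at most $\binom{p+q}{p}^{1/2}$ paths.
\item For bounded $q/p$ we obtain the exact exponential growth rate also when the genus is prescribed and proportional to $pq$ (Theorem \ref{genus}).
\end{itemize}

These results leave open whether the proportion tends to $1$ when the condition involving $\sigma$ is dropped. They make no assertion about the proportion among all semigroups of a given genus.

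The proof has a geometric and a combinatorial part. The region below a path is a Young diagram. If its row lengths form a convex sequence, the semigroup can be read off from a Newton polygon. This is the classical method of Baker [Ba]; see [CC] for a modern account, and [VV] for the related realization of concave scrollar invariants. In Section \ref{curves} we show that it is enough to \emph{split} the rows into convex sequences, one for each singular point of the curve. Spreading a diagram over several points is in the spirit of Hartshorne's distractions [Ha] and of [KKW1], Theorem 5.1. In Section \ref{shapes} we construct a splitting for every diagram near a convex arc. For a strictly convex arc one simply takes every $b$-th row. A straight arc has first to be bent by removing a small part of the rows, and these are found by Fourier analysis. Sections \ref{almost} and \ref{number} contain the applications.

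\section{Diagrams and their rows}\label{diagrams}

Let $p,q$ be relatively prime with $1<p<q$, and set $H_{pq}:=\langle p,q\rangle$. We give the monomial $X^aY^i$ the \emph{weight} $ap+iq$ and write
$$
 \gamma(a,i):=pq-(a+1)p-(i+1)q,\qquad \Delta:=\{(a,i)\in\N^2\mid\gamma(a,i)>0\}.
$$
Then $\gamma$ maps $\Delta$ bijectively onto the set of gaps of $H_{pq}$, so that $|\Delta|=\frac12(p-1)(q-1)$.

A \emph{diagram} is a set
$$
 L=\{(a,i)\in\N^2\mid a<h(i)\},
$$
where $h:\N\to\N$ is nonincreasing and eventually zero. The positive values of $h$, counted with repetitions, are the \emph{rows} of $L$. Every numerical semigroup containing $p$ and $q$ is equal to
$$
 H_L:=H_{pq}\cup\gamma(L)
$$
for a unique diagram $L\subset\Delta$ ([KKW1], Section 1). Its lattice path is the boundary of $L$. We call $L$ a \emph{Weierstra\ss\ diagram} if $L\subset\Delta$ and $H_L$ is a Weierstra\ss\ semigroup. In particular $H_L$ is then closed under addition.

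\begin{Definition}
A \emph{chain} is a sequence $\lambda_1,\dots,\lambda_r$ of positive integers, $r\ge1$, such that with $\lambda_{r+1}:=0$
$$
 \lambda_1-\lambda_2\ge\lambda_2-\lambda_3\ge\dots\ge\lambda_r-\lambda_{r+1}.
$$
The number $\lambda_0:=2\lambda_1-\lambda_2$ is the \emph{head} of the chain.
\end{Definition}

Note that $\lambda_0>\lambda_1>\dots>\lambda_{r+1}$.

\begin{Lemma}\label{robin}
Let $b\ge1$, and assume that $h(i)-2h(i+b)+h(i+2b)\ge0$ whenever $h(i+b)>0$. Then the rows of $L$ can be split into at most $b$ chains whose heads are among the numbers $2h(s)-h(s+b)$, $0\le s<b$.
\end{Lemma}

\begin{proof}
For each $s<b$ with $h(s)>0$ take the positive terms of the sequence $h(s),h(s+b),h(s+2b),\dots$.
\end{proof}

\section{Curves of type $p,q$ with singularities on a line}\label{curves}

Let $C:F=0$ be a curve of type $p,q$ with coordinate functions $x,y$, and let $\mathcal R$ be the normalization of its projective closure. We need three facts, for which we refer to [KKW1], Propositions 2.1 and 2.2 and the proofs of 2.3 and 4.1.

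\begin{itemize}
\item[(C1)] $C$ is irreducible with a single place $P$ at infinity, and $\ord_Px=-p$, $\ord_Py=-q$.
\item[(C2)] $\mathcal R$ has genus $|\Delta|-\sum_Q\delta_Q$, where $\delta_Q$ is the singularity degree at $Q$ and $Q$ runs through the singular points of the affine curve $C$.
\item[(C3)] If $X^aY^i$ is the only monomial of highest weight in $\Phi\in K[X,Y]$, then $\Phi\,dx/F_Y$ has order $\gamma(a,i)-1$ at $P$.
\end{itemize}

Recall also that $\ord_P\omega+1$ is a gap of $H(P)$ for every holomorphic differential $\omega\ne0$ on $\mathcal R$.

We first describe the singularity which belongs to one chain.

\begin{Lemma}\label{local}
Let $\lambda_1,\dots,\lambda_r$ be a chain. There is a nonempty Zariski open set $U\subset K^{r+2}$ such that every power series
$$
 F=\sum_{j=0}^{r+1}f_jX^{\lambda_j}T^j,\qquad f_j\in K[[X,T]],\quad(f_0(0),\dots,f_{r+1}(0))\in U,
$$
defines a reduced curve germ with the following properties.

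\noindent a) Its singularity degree is $\lambda_1+\dots+\lambda_r$.

\noindent b) If $0\le j\le r$ and $a\ge\lambda_{j+1}$, then $X^aT^j\,dX/F_T$ is regular on each branch.
\end{Lemma}

\begin{proof}
Set $n_k:=\lambda_{k-1}-\lambda_k$, so that $n_1\ge\dots\ge n_{r+1}\ge1$. If no $f_j(0)$ vanishes, the Newton polygon of $F$ is the broken line through the points $(\lambda_j,j)$, and the $f_j(0)$ are the coefficients of its edge polynomials. Let $U$ be the set where no $f_j(0)$ vanishes and all edge polynomials have simple roots. Since the $n_k$ are integers, Newton's algorithm gives
$$
 F=(\text{unit})\cdot\prod_{k=1}^{r+1}(T-\tau_k),\qquad\tau_k\in K[[X]],
$$
with $\ord\tau_k=n_k$ and $\ord(\tau_k-\tau_l)=\min(n_k,n_l)$ for $k\ne l$.

a) The branches are smooth. So the singularity degree is the sum of their pairwise intersection numbers, namely
$$
 \sum_{k<l}n_l=\sum_{k=1}^r\lambda_k.
$$

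b) On the $k$-th branch $X$ is a local parameter, and $F_T$ has order
$$
 \sum_{l\ne k}\min(n_k,n_l)=(k-1)n_k+\lambda_k.
$$
The sequence $l\mapsto\lambda_l+ln_k$ has the increments $n_k-n_l$, hence it is smallest at $l=k$. Therefore the order of $X^aT^j$ is
$$
 a+jn_k\ge\lambda_{j+1}+jn_k\ge\lambda_k+(k-1)n_k.
$$
This proves b).
\end{proof}

\begin{Theorem}\label{criterion}
Let the rows of a diagram $L$ be split into chains. Let $L^+$ be the diagram whose rows are the rows of $L$ together with the heads of these chains, and let $\nu(a)$ be the number of rows of $L^+$ which are greater than $a$. Assume that
\begin{equation}\label{fit}
 ap+\nu(a)q\le pq\qquad\text{for $a=0$ and for each row $a$ of $L^+$.}
\end{equation}
Then $L$ is a Weierstra\ss\ diagram. More precisely, $H_L=H(P)$ for a curve of type $p,q$ with rational coefficients whose singularities lie on the $Y$-axis.
\end{Theorem}

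\begin{proof}
For $L=\emptyset$ take the curve $Y^p=X^q+1$. Otherwise number the chains by $s=1,\dots,b$ and set $Q_s:=(0,s)$. Let $\mu_s(a)$ be the number of terms of the $s$-th chain which are greater than $a$, and let $\nu_s(a)$ be the same number with the head included. Define
$$
 G_a:=X^a\prod_{s=1}^b(Y-s)^{\nu_s(a)}.
$$
If $E$ is the greatest row of $L^+$, then $G_E=X^E$. By \eqref{fit} we have $E\le q$ and $\nu(0)\le p$. Let $\Lambda$ be the vector space spanned by $X^q$, by $Y^{p-\nu(0)}G_0$ and by the $G_a$ with $a$ as in \eqref{fit}. Let $F$ be a general element of $\Lambda$. It may be chosen with rational coefficients.

By \eqref{fit} all monomials of $F$ have weight at most $pq$. The only monomials of weight $pq$ are $X^q$ and $Y^p$, and both occur in $F$. Thus $C:F=0$ is of type $p,q$. The common zeros of $G_E$ and $G_0$ are the points $Q_s$, so $C$ is smooth at all other points by Bertini's theorem.

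Fix $s$, write $\lambda_1,\dots,\lambda_r$ for the $s$-th chain, and set $T:=Y-s$. Let $J\subset K[[X,T]]$ be the ideal generated by the monomials $X^{\lambda_j}T^j$, $0\le j\le r+1$. At $Q_s$ the polynomial $G_a$ is a unit times $X^aT^j$, where $j=\nu_s(a)$ and hence $a\ge\lambda_j$. Therefore $\Lambda\subset J$. Moreover $G_{\lambda_j}$ is a unit times $X^{\lambda_j}T^j$, so the linear map $\Lambda\to J/(X,T)J=K^{r+2}$ is onto. It follows that Lemma \ref{local} applies to $F$ at every $Q_s$. By (C2) the genus of $\mathcal R$ is
$$
 g=|\Delta|-|L|.
$$

Now let $(a,i)\in\Delta\setminus L$. The number of rows of $L$ greater than $a$ is $\mu(a):=\sum_s\mu_s(a)$, and so $i\ge\mu(a)$. Set
$$
 \Phi:=X^aY^{i-\mu(a)}\prod_{s=1}^b(Y-s)^{\mu_s(a)},\qquad\omega:=\frac{\Phi\,dx}{F_Y}.
$$
The differential $\omega$ is regular at the smooth points of $C$. At $Q_s$ the polynomial $\Phi$ is divisible by $X^aT^j$, where $j=\mu_s(a)$ and hence $a\ge\lambda_{j+1}$. By Lemma \ref{local}b) $\omega$ is regular at the points of $\mathcal R$ over $Q_s$. By (C3) it has order $\gamma(a,i)-1\ge0$ at $P$. Thus $\omega$ is holomorphic, and $\gamma(a,i)$ is a gap of $H(P)$.

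We have found $|\Delta\setminus L|\ge|\Delta|-|L|=g$ distinct gaps. Consequently $L\subset\Delta$, and $\gamma(\Delta\setminus L)$ is the whole set of gaps.
\end{proof}

\begin{Example}
Let $p=7$, $q=9$, and let $L$ have the rows $5,5,3,2,1$. They split into the chains $5,3,1$ and $5,2$, with heads $7$ and $8$. The pairs $(a,\nu(a))$ in \eqref{fit} are $(8,0)$, $(7,1)$, $(5,2)$, $(3,4)$, $(2,5)$, $(1,6)$, $(0,7)$, all of weight at most $63$. We obtain a curve with two singular points and $H(P)=\langle7,9,10,11,13,15\rangle$.
\end{Example}

We shall apply the theorem in the following form.

\begin{Corollary}\label{usable}
Let $h(n)=0$, and let the rows of $L$ be split into at most $b$ chains with heads at most $E$. If
$$
 \frac Eq+\frac bp\le1\qquad\text{and}\qquad\frac{h(i)}q+\frac{i+b}p\le1\quad(i=0,\dots,n),
$$
then $L$ is a Weierstra\ss\ diagram.
\end{Corollary}

\begin{proof}
We may assume $L\ne\emptyset$. Let $a$ be as in \eqref{fit}. Then $a\le E$, which settles the case $\nu(a)\le b$. Otherwise $i:=\nu(a)-b$ lies between $1$ and $n$, and it suffices to show $a\le h(i)$. This is clear for $a=0$. If $a$ is a row of $L^+$, then at least $\nu(a)+1$ rows of $L^+$, and hence at least $i+1$ rows of $L$, are $\ge a$.
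\end{proof}

\section{Diagrams near a convex shape}\label{shapes}

\begin{Definition}
A \emph{shape} with \emph{sides} $\alpha,\beta>0$ is a continuous function $f$ on $[0,\infty)$ which decreases strictly from $\alpha$ to $0$ on $[0,\beta]$ and vanishes afterwards. A diagram $L$ is \emph{$\eps$-close} to $f$ if
$$
 \left|\frac{h(i)}q-f\Big(\frac ip\Big)\right|\le\eps\ \text{ for all }i,\qquad h(i)=0\ \text{ for }i\ge(\beta+\eps)p.
$$
Along a sequence of triples $(p,q,L)$ with $p\to\infty$ we say that $L$ \emph{tends to} $f$ if for each $\eps>0$ it is eventually $\eps$-close to $f$.
\end{Definition}

Let $f^{-1}:[0,\alpha]\to[0,\beta]$ be the inverse function. By monotonicity and continuity, $L$ tends to $f$ if and only if $h(0)\le(\alpha+o(1))q$ and
\begin{equation}\label{weak}
 \#\{\text{rows greater than }uq\}=pf^{-1}(u)+o(p)\qquad\text{for each }u\in[0,\alpha].
\end{equation}
A positive integrable function $\rho$ on $(0,\alpha)$ determines a shape by $f^{-1}(u)=\int_u^\alpha\rho$. We call $\rho$ the \emph{density} of $f$. The convex shapes are exactly those with a nonincreasing density.

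For $\theta>0$ write
$$
 \nabla_\theta f(t):=f(t)-2f(t+\theta)+f(t+2\theta).
$$
We say that a shape $f$ is \emph{$(\theta,d)$-convex} if
$$
 \nabla_\theta f(t)>0\quad\text{and}\quad f(t)-f(t+\theta)\le d\qquad(0\le t<\beta).
$$
Only the one step length $\theta$ is involved, so such a shape need not be convex.

\begin{Lemma}\label{onestep}
Assume that $L$ tends to a $(\theta,d)$-convex shape $f$. Then eventually the rows of $L$ can be split into at most $\theta p$ chains with heads at most $(f(0)+d+o(1))q$.
\end{Lemma}

\begin{proof}
Set $b:=\lfloor\theta p\rfloor$. Eventually $h(i+b)>0$ implies $i/p\le\beta-\theta/2$. For $0\le t\le\beta-\theta/2$ the function $\nabla_\theta f$ has a positive lower bound, and uniformly in $i$
$$
 h(i)-2h(i+b)+h(i+2b)=\big(\nabla_\theta f(i/p)+o(1)\big)q.
$$
Now apply Lemma \ref{robin} and use $2f(t)-f(t+\theta)\le f(0)+d$.
\end{proof}

On a straight piece of a convex shape $\nabla_\theta f$ vanishes. To repair this we shall subtract an increasing function from the density. That function must in turn be a sum of densities to which Lemma \ref{onestep} applies. It is provided by a standard completeness property of high frequencies on a bounded interval.

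\begin{Lemma}\label{fourier}
For every $d>0$ there are finitely many positive smooth periodic functions on $\mathbb R$, each with a period at most $d$, whose sum has positive derivative on $[0,1]$.
\end{Lemma}

\begin{proof}
The functions $\cos\xi u$ and $\sin\xi u$ with $\xi\ge2\pi/d$ span a dense subspace of $C[0,1]$. Indeed, if a real signed measure on $[0,1]$ annihilates them, its Fourier transform is an entire function vanishing on a half-line, so the measure is zero. Hence a finite linear combination of these functions is positive on $[0,1]$. Integrate it term by term, and add a large constant to each term.
\end{proof}

\begin{Proposition}\label{decomposition}
Let $f$ be a convex shape with sides $\alpha<1$ and $\beta$ and with density $\rho$. Let $d>0$. Then there are $\alpha'\in(0,\alpha]$, a density $\rho_0$ on $(0,\alpha)$, and densities $\rho_1,\dots,\rho_m$ on $(0,\alpha')$, extended by zero, such that

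\noindent a) $\rho=\rho_0+\rho_1+\dots+\rho_m$,

\noindent b) the shape $f_k$ with density $\rho_k$ is $(\theta_k,d)$-convex for $k=0,\dots,m$, where $\theta_0+\dots+\theta_m\le d$.
\end{Proposition}

\begin{proof}
Choose $\theta_0\in(0,d/2]$ with $f(t)-f(t+\theta_0)\le d/2$ for all $t$. We distinguish two cases.

(i) If $\rho$ has a positive lower bound, set $\alpha':=\alpha$.

(ii) Otherwise $\rho(u)\to0$ for $u\to\alpha$. Then the convex function $f$ is not affine on $[0,2\theta_0]$, so $\nabla_{\theta_0}f(0)>0$. Choose $t_1\in(0,\beta)$ such that $\nabla_{\theta_0}f>0$ on $[0,t_1]$, and choose $\alpha'$ with $f(t_1)<\alpha'<\alpha$.

In both cases $\rho$ has a positive lower bound on $(0,\alpha')$.

Take functions $w_1,\dots,w_m$ as in Lemma \ref{fourier}, with periods $d_k\le d/2$. Set
$$
 \chi(u):=u-cu^2,\qquad R_k(u):=w_k(\chi(u))\,\chi'(u),
$$
where $c\in(0,1/4]$ is so small that $R_1+\dots+R_m$ still has positive derivative on $[0,1]$. For a small $\eta>0$ define
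$$
 \rho_k:=\eta R_k\ \text{ on }(0,\alpha'),\qquad\theta_k:=\eta\int_0^{d_k}w_k\qquad(k=1,\dots,m),
$$
and define $\rho_0$ by a). If $\eta$ is small, then $\rho_0$ is positive and $\sum_k\theta_k\le d$.

\emph{The shapes $f_k$ for $k\ge1$.} Let $G$ be the inverse function of $\chi$ on $[0,\chi(1)]$, extended by $0$ to the negative numbers. It is convex, has slope at most $2$, and is strictly convex on $[0,\chi(1)]$. We have
$$
 f_k^{-1}(u)=\eta\int_{\chi(u)}^{\chi(\alpha')}w_k.
$$
By periodicity, increasing $t$ by $\theta_k$ therefore lowers $\chi(f_k(t))$ by $d_k$, until the value $0$ is reached. With $z:=\chi(f_k(t))$ this means
$$
 f_k(t+j\theta_k)=G(z-jd_k)\qquad(j=0,1,2).
$$
If $f_k(t)>0$, then $z>0$ and $G$ is not affine on $[z-2d_k,z]$, whence $\nabla_{\theta_k}f_k(t)>0$. Moreover $f_k(t)-f_k(t+\theta_k)\le2d_k\le d$.

\emph{The shape $f_0$.} For $\eta\to0$ it converges uniformly to $f$. So $f_0(t)-f_0(t+\theta_0)\le d$ for small $\eta$. On $(0,\alpha')$ the density $\rho_0$ is strictly decreasing. Hence $f_0$ is strictly convex on the interval where $0<f_0\le\alpha'$, and it remains convex when the half-line where it vanishes is added to that interval. This shows
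$$
 \nabla_{\theta_0}f_0(t)>0\qquad\text{whenever }0<f_0(t)\le\alpha'.
$$
In case (i) we are done. In case (ii), for small $\eta$, the remaining $t$ with $f_0(t)>0$ lie in $[0,t_1]$, and there $\nabla_{\theta_0}f_0>0$ by uniform convergence.
\end{proof}

\begin{Theorem}\label{main}
Let $f$ be a convex shape with sides $\alpha,\beta<1$. There are $\eps>0$ and $p_0$, depending only on $f$, such that for all relatively prime $q>p\ge p_0$ every diagram which is $\eps$-close to $f$ is a Weierstra\ss\ diagram.
\end{Theorem}

\begin{proof}
It suffices to show that along any sequence in which $L$ tends to $f$, the diagram $L$ is eventually a Weierstra\ss\ diagram. Choose $d>0$ with $\max(\alpha,\beta)+2d<1$, and apply Proposition \ref{decomposition}.

We distribute the rows of $L$ among diagrams $L_0,\dots,L_m$. Rows greater than $\alpha'q$ go to $L_0$. Cut $(0,\alpha']$ into $M$ half-open intervals $I$ of equal length. By \eqref{weak} there are $p\int_I\rho+o(p)$ rows in $qI$. So they can be distributed in such a way that $L_k$ receives $p\int_I\rho_k+o(p)$ of them. Then \eqref{weak} holds for $L_k$ and $f_k$ at all division points. If $M$ tends to infinity slowly enough, $L_k$ tends to $f_k$ for every $k$.

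Apply Lemma \ref{onestep} to each $L_k$. Altogether the rows of $L$ are split into at most $b:=\lfloor dp\rfloor$ chains, with heads at most $E=(\alpha+d+o(1))q$. Thus
$$
 \frac Eq+\frac bp\le\alpha+2d+o(1).
$$
The number $n$ of rows of $L$ is $(\beta+o(1))p$, and by convexity $f(t)+t\le\max(\alpha,\beta)$ on $[0,\beta]$. Hence
$$
 \frac{h(i)}q+\frac{i+b}p\le\max(\alpha,\beta)+d+o(1)\qquad(i=0,\dots,n).
$$
Eventually both bounds are less than $1$, and Corollary \ref{usable} applies.
\end{proof}

\begin{Corollary}\label{window}
For each $\sigma\in(0,1)$ there is an $\eps>0$ with the following property. If $p$ is large, every numerical semigroup which contains $p$ and $q$, agrees with $H_{pq}$ below $\sigma pq$, and has no gap above $(\sigma+\eps)pq$ is a Weierstra\ss\ semigroup.
\end{Corollary}

\begin{proof}
Its diagram is $(\eps+2/p)$-close to the shape $\max(1-\sigma-t,0)$.
\end{proof}

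\section{The proportion of Weierstra\ss\ semigroups}\label{almost}

We need the well-known fact that most lattice paths with given end points are nearly straight. Since $q/p$ may be arbitrarily large, we include a uniform version.

\begin{Lemma}\label{straight}
Let $A\ge0$ and $B\ge2$ be integers, and let $\eps B\ge4$. Among the $\binom{A+B-1}{B-1}$ sequences of integers $A=h_0\ge h_1\ge\dots\ge h_B=0$, all but a proportion of at most $2Be^{-\eps^2B}$ satisfy
$$
 |h_k-A(1-k/B)|\le\eps(A+B)\qquad(k=0,\dots,B).
$$
\end{Lemma}

\begin{proof}
For a uniformly random sequence the numbers $z_k:=A-h_k+k$, $0<k<B$, form a uniformly random subset of size $B-1$ of $\{1,\dots,A+B-1\}$. Suppose that $h_k<A(1-k/B)-\eps(A+B)$. Then $z_k>n:=\lfloor(k/B+\eps)(A+B)\rfloor$. In particular $k/B+\eps<1$, and the subset has at most $k-1$ elements in $[1,n]$. The expected number of such elements is
$$
 \frac{n(B-1)}{A+B-1}\ge\Big(\frac kB+\eps\Big)(B-1)-1\ge k+\eps B-2.
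$$
By Hoeffding's inequality for sampling without replacement ([Ho], Theorems 1 and 4), a shortfall of at least $t$ has probability at most $\exp(-2t^2/(B-1))$. For $t=\eps B-1$ this is at most $e^{-\eps^2B}$. The opposite deviation is treated by the symmetry $h_k\mapsto A-h_{B-k}$. Summing over $k$ gives the claim.
\end{proof}

\begin{Theorem}\label{rectangle}
Let $\alpha,\beta\in(0,1)$. There is a $c>0$ such that, for large $p$ and all $q>p$ prime to $p$, all but a proportion of at most $e^{-cp}$ of the diagrams in the rectangle with $\lfloor\alpha q\rfloor$ columns and $\lfloor\beta p\rfloor$ rows are Weierstra\ss\ diagrams.
\end{Theorem}

\begin{proof}
Apply Lemma \ref{straight}, with a fixed small $\eps$, to the sequences
$$
 \lfloor\alpha q\rfloor\ge h(0)\ge\dots\ge h(\lfloor\beta p\rfloor)=0.
$$
Here $A+B\le2q$. So for large $p$ all diagrams outside an exponentially small proportion are $3\eps$-close to the shape $\alpha\max(1-t/\beta,0)$. Now use Theorem \ref{main}.
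\end{proof}

For $\alpha=\beta=1/2$ every diagram in the rectangle defines a numerical semigroup ([KKW1], Example 1.4a). These semigroups were studied further in [KW1] and are now called \emph{Kunz--Waldi semigroups}.

\begin{Corollary}\label{KW}
All but an exponentially small proportion of the Kunz--Waldi semigroups belonging to $p,q$ are Weierstra\ss\ semigroups.
\end{Corollary}

\begin{Remark}
Exceptions do exist. For $p=8$, $q=9$ the diagram with the rows $4,4,4,3$ lies in the rectangle. It defines $\langle8,9,12,13\rangle$, which is not a Weierstra\ss\ semigroup by [ES].
\end{Remark}

The next statement does not refer to lattice paths at all.

\begin{Theorem}\label{triangle}
Let $\sigma\in(0,1)$. There is a $c>0$ such that the following holds for large $p$ and all $q>p$ prime to $p$. Among the numerical semigroups generated by $p$, $q$ and integers greater than $\sigma pq$, all but a proportion of at most $e^{-cp}$ are Weierstra\ss\ semigroups.
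\end{Theorem}

\begin{proof}
Set $T:=(1-\sigma)pq$. Let $A$ and $B$ be the greatest integers with $Ap+q<T$ and $Bq<T$. A semigroup $H_L$ is of the stated kind if and only if $h(B)=0$ and
\begin{equation}\label{below}
 h(i)p+(i+1)q<T\qquad(i=0,\dots,B-1).
\end{equation}
Then $h(0)\le A$, and $r:=h(B-1)$ satisfies $rp+Bq<T$, hence $r<q/p$. Fix such an $r$, and let $\mathcal D_r$ be the set of all diagrams with $h(0)\le A$, $h(B-1)=r$ and $h(B)=0$.

A member of $\mathcal D_r$ is given by the $B$ successive decrements of $A,h(0),\dots,h(B-1)$. They are nonnegative and have the sum $A-r$. After a suitable cyclic rotation of the decrements, the sum of the first $k$ of them is at least $k(A-r)/B$ for all $k$: start where the partial sum minus $k(A-r)/B$ is smallest. So at least $|\mathcal D_r|/B$ diagrams satisfy
$$
 h(i)\le A-\frac{i+1}B(A-r)\le A-\frac i{B-1}(A-r)\qquad(i=0,\dots,B-1).
$$
The last expression is linear in $i$ and fulfils \eqref{below} at $i=0$ and $i=B-1$. Hence these diagrams satisfy \eqref{below}.

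Subtract $r$ from the sequences and apply Lemma \ref{straight} with a fixed small $\eps$. For large $p$ all but $2Be^{-\eps^2B}|\mathcal D_r|$ members of $\mathcal D_r$ are $3\eps$-close to $\max(1-\sigma-t,0)$. By Theorem \ref{main} they are Weierstra\ss\ diagrams, and in particular they define semigroups. Thus $\mathcal D_r$ yields at least $(1/B-2Be^{-\eps^2B})|\mathcal D_r|$ semigroups of the stated kind, and at most $2Be^{-\eps^2B}|\mathcal D_r|$ exceptions. Since $B=(1-\sigma)p+O(1)$, summation over $r$ finishes the proof.
\end{proof}

\section{The number of Weierstra\ss\ semigroups containing $p$ and $q$}\label{number}

Let $W(p,q)$ be the number of Weierstra\ss\ semigroups containing $p$ and $q$. Their diagrams lie in the rectangle with $q$ columns and $p$ rows, so $W(p,q)\le\binom{p+q}p$. The function
$$
 \psi(u):=(1+u)\log(1+u)-u\log u\qquad(u\ge0)
$$
is increasing and concave, with $\psi(0)=0$, $\psi'(u)=\log(1+1/u)$ and $|\psi''(u)|\le u^{-2}$. We use the standard estimates $\log\binom{p+q}p\le p\,\psi(q/p)$ and
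\begin{equation}\label{stirling}
 \log\binom{A+B-1}{B-1}=B\,\psi(A/B)+O(\log(A+B+1)).
\end{equation}

\begin{Theorem}\label{count}
With an absolute implied constant,
$$
 \log W(p,q)=\log\binom{p+q}p-O(p^{2/3}\log q).
$$
\end{Theorem}

\begin{proof}
Only the lower bound has to be shown, and we may assume that $p$ is large. Set
$$
 \kappa:=\frac qp,\quad m:=\lfloor p^{1/3}\rfloor,\quad b:=m^2,\quad D:=5\kappa\sqrt{m\log m},\quad v:=\frac{4D}{b^2}.
$$
Let $n$ be the greatest multiple of $m$ with $n\le p-4b$. Define
$$
 \varphi(t):=(\kappa-vt)(n-t)\ \text{ for }0\le t\le n,\qquad\varphi(t):=0\ \text{ for }t\ge n.
$$
On $(0,n)$ we have $\varphi''=2v$ and $-\varphi'=\kappa\big(1+O(\sqrt{(\log m)/m})\big)$. In particular $0<-\varphi'\le2\kappa$ there, and $\varphi$ is convex on $[0,\infty)$.

\emph{Every diagram with $h(n)=0$ and $|h-\varphi|\le D$ is a Weierstra\ss\ diagram.} In fact, if $h(i+b)>0$, then $i+b<n$. So $\varphi''=2v$ on $(i,i+b)$, and convexity gives $\nabla_b\varphi(i)\ge vb^2=4D$. Hence Lemma \ref{robin} applies. The heads are at most
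$$
 \kappa n+2\kappa b+3D\le\kappa(n+3b),
$$
and $h(i)\le\kappa(n-i+b)$ for $i\le n$. As $n+4b\le p$, the assumptions of Corollary \ref{usable} are fulfilled.

To count such diagrams, prescribe $h(jm):=\lfloor\varphi(jm)\rfloor$ for $j=0,\dots,n/m$. The differences $A_j:=h(jm)-h((j+1)m)$ satisfy
$$
 A_j=\kappa m\big(1+O(\sqrt{(\log m)/m})\big),\qquad\sum_jA_j=\lfloor\kappa n\rfloor.
$$
Apply Lemma \ref{straight} to each block, with $B=m$ and $\eps=\sqrt{2(\log m)/m}$. At least half of the $\binom{A_j+m-1}{m-1}$ ways of filling in the block stay within $3\kappa\sqrt{2m\log m}$ of the segment joining its end points. This segment differs from $\varphi$ by at most $1+vm^2\le2\kappa$. So all these choices give $|h-\varphi|\le D$, and by \eqref{stirling}
$$
 \log W(p,q)\ge\sum_jm\,\psi(A_j/m)-O\Big(\frac pm\log q\Big).
$$
By Taylor's formula at $\kappa$, where $0<\psi'(\kappa)\le1$, the sum is at least
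$$
 n\,\psi(\kappa)-1-O\Big(\frac{p\log m}m\Big).
$$
Finally $(p-n)\psi(\kappa)=O(b\log q)$. All error terms are $O(p^{2/3}\log q)$.
\end{proof}

Since $\log\binom{p+q}p\ge p\log(1+q/p)$, we obtain

\begin{Corollary}
For $p\to\infty$ we have $W(p,q)=\binom{p+q}p^{1-o(1)}$, uniformly in $q$. In particular $W(p,p+1)=4^{p-o(p)}$.
\end{Corollary}

We now prescribe the genus as well. Let $W(p,q,l)$ be the number of Weierstra\ss\ semigroups of genus $\frac12(p-1)(q-1)-l$ which contain $p$ and $q$. Let $N(p,q,l)$ be the number of all diagrams with $l$ points in the rectangle with $q$ columns and $p$ rows. Then $W(p,q,l)\le N(p,q,l)$.

\begin{Theorem}\label{genus}
Let $p\to\infty$ with $q/p\to\kappa\in[1,\infty)$ and $l/pq\to\tau\in(0,1/2)$. Then the following limits exist and are equal:
$$
 \lim\frac1p\log W(p,q,l)=\lim\frac1p\log N(p,q,l).
$$
\end{Theorem}

\begin{proof}
For a continuous, piecewise linear, nonincreasing function $f$ on $[0,1]$ set
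$$
 S(f):=\int_0^1\psi(-\kappa f'(t))\,dt.
$$
This is a concave functional. Write $w:=\liminf\frac1p\log W(p,q,l)$ and $s:=\limsup\frac1p\log N(p,q,l)$. We have to show $w\ge s$.

a) \emph{If $f$ is a piecewise linear convex shape with sides $\alpha,\beta<1$ and $\int f=\tau$, then $w\ge S(f)$.}

Let $\eta>0$ be small, and let $M$ be large in terms of $\eta$ and $f$. Consider the diagrams with
$$
 h(\lfloor j\beta p/M\rfloor)=\lfloor(1-\eta)qf(j\beta/M)\rfloor\qquad(j=0,\dots,M).
$$
By \eqref{stirling} and the concavity of $\psi$ there are at least $\exp\big((1-\eta)S(f)p-o(p)\big)$ of them. For large $p$ each satisfies $|h(i)/q-(1-\eta)f(i/p)|\le\eta\tau/2$ for all $i$, and therefore $0<l-|L|<2\eta\tau pq$.

Set $n:=\lfloor\beta p\rfloor$ and write $l-|L|=kn+r$ with $0\le r<n$. Increase $h(i)$ by $k+1$ for $i<r$ and by $k$ for $r\le i<n$. The result is a diagram with exactly $l$ points which is $O(\eta)$-close to $f$, the constant depending only on $f$. For small $\eta$ it is a Weierstra\ss\ diagram by Theorem \ref{main}. It arises from at most $pq$ of the original diagrams, since these can be recovered from it and from $|L|$. Thus $w\ge(1-\eta)S(f)$, and we let $\eta\to0$.

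b) Choose $\zeta\in(0,1)$ with $\zeta^2/2>\tau$, and then $M$ with $\zeta^2(\tau+1/M)<\tau$. Sort the diagrams counted by $N(p,q,l)$ according to the values $h(\lfloor jp/M\rfloor)$, $0\le j\le M$. There are at most $(q+1)^M$ classes; take a largest one. Pass to a subsequence along which $\frac1p\log N(p,q,l)\to s$ and the values defining this class, divided by $q$, converge. Let $f_1$ be the function which interpolates the limits linearly between the points $j/M$. Then
$$
 f_1(0)\le1,\qquad f_1(1)=0,\qquad\int f_1\le\tau+\frac1M,\qquad s\le S(f_1)\le\psi(\kappa),
$$
where the last two inequalities follow from \eqref{stirling} and Jensen's inequality.

Reorder the $M$ linear pieces of $f_1$ so that the steeper ones come first. This gives a convex function $f_2\le f_1$ with $S(f_2)=S(f_1)$; extend it by zero. The convex functions
$$
 f_3(t):=\zeta f_2(t/\zeta),\qquad f_4(t):=\max(\zeta-t,0)
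$$
satisfy $\int f_3<\tau<\int f_4$, as well as $S(f_3)=\zeta S(f_1)\ge\zeta s$ and $S(f_4)=\zeta\psi(\kappa)\ge\zeta s$. So a convex combination $f$ of $f_3$ and $f_4$ is a convex shape with sides at most $\zeta$, with $\int f=\tau$ and $S(f)\ge\zeta s$. By a) we have $w\ge\zeta s$, and we let $\zeta\to1$.
\end{proof}

\begin{Remark}
The limit on the right is known. By [MPP], Theorem 1, it is equal to $c\kappa+2d\tau\kappa-\log(1-e^{-c-d})$, where $c,d>0$ are determined by
$$
 \kappa=\int_0^1\frac{dt}{e^{c+dt}-1},\qquad\tau\kappa=\int_0^1\frac{t\,dt}{e^{c+dt}-1}.
$$
\end{Remark}

\end{document}
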